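# Capacity-Achieving LDPC Ensembles for Every $q$-ary Multi-Bit Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine the limits of iteratively decoded GF($q$) low-density parity-check (LDPC) ensembles on the $q$-ary multi-bit channel (QMBC), where $q=2^s$. Cohen, Raviv and Cassuto showed that these ensembles achieve capacity when a single partial-erasure type $j$ occurs and $j$ divides $s$. We remove both assumptions. For every QMBC and every edge-label distribution, we give an exact formula for the highest achievable rate, and thereby characterize all capacity-achieving label distributions. If the labels span the field over GF(2), one explicit sequence of ensembles attains the entire capacity region. For such labels we then find the maximal node degree needed at gap $\delta$ to capacity. It is $(1/\delta)^{\Theta(1)}$ for any one channel and, when $s\ge2$, it is $e^{\Theta(1/\delta)}$ for the entire region.

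## I. Introduction

A multi-level memory cell holds $s$ bits, which a read operation reveals in order of significance. If the read stops early, the last $j$ bits are lost. Cohen, Raviv and Cassuto [1] modeled this by the *$q$-ary multi-bit channel* (QMBC). They studied LDPC ensembles over GF($q$) on this channel, each specified by a pair of degree distributions and a distribution of edge labels.

The labels matter greatly. With a constant label, a partial erasure is as harmful as a full one [1, Theorem 6]. Suppose instead that all erasures have one type $j$, that $j$ divides $s$, and that a polynomial basis is used. Then a particular set of $s/j$ labels reduces density evolution to that of the binary erasure channel (BEC), so the sequences of [2], [3] achieve capacity [1, Theorem 7]. For other channels density evolution is multi-dimensional, and the joint optimization of degrees and labels was left open in [1].

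We solve this optimization problem. The highest rate achievable with given labels is set by a counting condition on the binary subspaces of the field, and it depends only on which labels have positive probability. In particular, uniform labels achieve the capacity of every QMBC, in every basis. We also show that degrees polynomial in the inverse gap to capacity suffice for each channel, as they do on the BEC.

Other code structures have been considered for partial erasures. The bits of a symbol may be coded in separate layers [1], [4], which gives up the single GF($q$)-linear code. Algebraic codes for worst-case patterns appear in [5]. Lyu and He [6] prove threshold saturation for spatially coupled ensembles over GF($q$) with uniform labels, and leave convergence to capacity for future work. Density evolution with subspace messages, and its dependence on the labels, were studied in [7], [8].

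The closest results for uncoupled ensembles concern binary inputs. Universal achievement of capacity on binary symmetric channels is announced in [9], and degree growth is the subject of [10]. We know these two preprints by title only and do not use them. We claim no priority for the general principle that uncoupled ensembles can be universal.

Several of our tools have earlier sources. Our flat degree distributions are related to the self-matched functions of Pfister and Sason [11]. Our dimension identity and potential function are versions of the area theorem and of the usual potential of density evolution [12], [13]. We also use a standard fixed-point argument of nonlinear Perron–Frobenius theory, and an iteration on shrinking complex strips in the manner of Neishtadt [14].

Section II describes the channel and the ensembles, and Section III develops structural properties of density evolution. The optimal rates and labels are derived in Section IV, and node degrees are treated in Section V. Section VI concludes the paper.

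## II. Channel Model and Code Ensembles

### A. The channel

We regard $V=\mathrm{GF}(q)$ as a vector space over GF(2). All subspaces and dimensions are binary. Fix any basis $\omega_1,\dots,\omega_s$, and let $M_j$ be the span of its first $j$ elements. With probability $\varepsilon_j$, $0\le j\le s$, the channel reveals only the coset of $M_j$ that contains the input. We write $\varepsilon=(\varepsilon_1,\dots,\varepsilon_s)$. The capacity is [1, Theorem 1]
$$C(\varepsilon)=1-\frac1s\sum_j j\varepsilon_j .$$

### B. GF($q$) LDPC ensembles

An ensemble $(\lambda,\rho,\mathbb L)$ has edge-perspective degree distributions $\lambda(z)=\sum_{i=2}^{d_v}\lambda_iz^{i-1}$ and $\rho(z)=\sum_{i=2}^{d_c}\rho_iz^{i-1}$, and i.i.d. non-zero edge labels with law $\mathbb L$. Its design rate is $R=1-\int_0^1\rho\big/\int_0^1\lambda$.

Let $S$ be the support of $\mathbb L$ and let $p=\min_{h\in S}\mathbb L(h)$. For a subspace $W$, put $SW=\sum_{h\in S}hW$. We call $\mathbb L$ *spanning* if $S$ spans $V$. In that case $SW=V$ for every $W\ne0$.

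**Definition 1.** The *$\mathbb L$-capacity* of the channel is $C_{\mathbb L}(\varepsilon)=1-\theta_{\mathbb L}(\varepsilon)$, where
$$\theta_{\mathbb L}(\varepsilon)=\max_{W\ne0}\ \frac{\sum_j\varepsilon_j\dim(M_j\cap W)}{\dim SW}\tag{1}$$
and $W$ ranges over subspaces of $V$.

Taking $W=V$ gives $C_{\mathbb L}\le C$. Equality holds if $\mathbb L$ is spanning.

### C. Density evolution

We use the set iterative decoder of [1]. By [1, Theorem 4], we may assume that the zero codeword is sent, so that messages are subspaces. A check node forms $Y=\sum_i h_iX_i$ from the messages $X_i$ and labels $h_i$ on its other edges. A variable node with channel subspace $M$ forms $X=M\cap\bigcap_i h_i^{-1}Y_i$.

We record the law of $X$ as a vector $x=\sum_{X\neq0}x_Xu_X$, and that of $Y$ as $y=\sum_{Y\ne V}y_Ye_Y$. Here $u_X,e_Y$ are unit vectors, with the conventions $u_0=0$ and $e_V=0$. The channel is identified with $\sum_j\varepsilon_ju_{M_j}$. We write $|x|$ for the sum of the coordinates, $\|x\|$ for the $\ell_1$ norm, and $\le$ for the coordinatewise order.

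Define $P_Ze_Y=e_{Y+Z}$ and $Q_Zu_X=u_{X\cap Z}$, and put
$$A(x)=\sum_{X,h}x_X\mathbb L(h)(I-P_{hX}),\qquad B(y)=\sum_{Y,h}y_Y\mathbb L(h)(I-Q_{h^{-1}Y}).$$
The matrices $A(x)$ are triangular, are linear in $x$, and commute with each other. The same holds for the $B(y)$. Also $A(u_V)=I$ and $B(e_0)=I$. Density evolution reads
$$x^{(0)}=\varepsilon,\qquad y^{(l)}=\rho\big(I-A(x^{(l)})\big)e_0,\qquad x^{(l+1)}=\lambda\big(I-B(y^{(l)})\big)\varepsilon .\tag{2}$$
The ensemble *decodes* $\varepsilon$ if $|x^{(l)}|\to0$. The channels it decodes form the region $\Omega_{\mathbb L}(\lambda,\rho)$ of [1]. Throughout, $c$ denotes a positive constant whose value may change.

## III. Structural Properties of Density Evolution

In this section, we find a message profile that density evolution shrinks at a known rate. Define the bilinear form
$$\langle x,y\rangle=\sum_{X,Y,h}x_Xy_Y\mathbb L(h)\,[\dim(Y+hX)-\dim Y].$$
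Extend $\dim u_X=\dim X$ and $\operatorname{codim}e_Y=s-\dim Y$ linearly. Since the bracket also equals $\dim X-\dim(X\cap h^{-1}Y)$, we have the *dimension identity*
$$\operatorname{codim}\big(A(x)y\big)=\langle x,y\rangle=\dim\big(B(y)x\big).\tag{3}$$

Write $x\succeq x'$ if $x-x'$ is a non-negative combination of the *generators* $u_X-u_{X'}$ with $X'\subsetneq X$. Write $y\succeq y'$ if $y-y'$ is a non-negative combination of the generators $e_Y-e_{Y'}$ with $Y\subsetneq Y'$. Both relations are implied by $\ge$. The quantities $|x|$ and $y_0$ are monotone in these orders.

**Lemma 1.** The maps $P_Z,Q_Z$ preserve $\succeq$. If $d,d'\succeq0$ and $x,y\ge0$, then $A(d)y\succeq0$, $B(d')x\succeq0$ and $\langle d,d'\rangle\ge0$.

*Proof.* It suffices to consider generators. Sums and intersections preserve inclusion, which gives the first claim. Next,
$$A(u_X-u_{X'})e_Y=\sum_h\mathbb L(h)(e_{Y+hX'}-e_{Y+hX})\succeq0,$$
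and similarly for $B$. Finally, $\dim(Y+hX)-\dim(Y+hX')$ does not increase with $Y$. ∎

Differentiating along segments shows that $e^{-tA(x)}e_0$ is $\succeq$-non-increasing in $x\ge0$. For $|x|\le1$, the vector $(I-A(x))^ke_0$ is non-increasing in both $x$ and $k$. The same statements hold with $B,\varepsilon$ in place of $A,e_0$. In particular, $x^{(l)}$ decreases and $y^{(l)}$ increases with $l$.

For $x,y\geq0$, the diagonal entries of $A(x)$ and $B(y)$ are at least $x_V$ and $y_0$, respectively. If $\mathbb L$ is spanning, they are also at least $p|x|$ and $p|y|$. Whenever $A(x)$ is invertible, we may therefore define
$$T(x)=B\big(A(x)^{-1}e_0\big)^{-1}\varepsilon .$$
Writing each inverse as $\int_0^\infty e^{-tA}dt$ shows that $T$ is non-negative and $\succeq$-increasing. It is homogeneous of degree one, and the support of $T(x)$ contains that of $\varepsilon$.

**Lemma 2.** Let $\mathbb L$ be spanning and $\varepsilon\ne0$. There is $\mu\ge0$ with $|\mu|=1$ and $T(\mu)=(1-C(\varepsilon))\mu$. Moreover, $T(\mu+tu_V)\preceq(1+t)^{s/p}\,T(\mu)$ for all $t>0$.

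*Proof.* Brouwer's theorem, applied to $T/|T|$ on the simplex, gives $T(\mu)=\kappa\mu$. With $\nu=A(\mu)^{-1}e_0$, we have $A(\mu)\nu=e_0$ and $\kappa B(\nu)\mu=\varepsilon$. By (3), $\langle\mu,\nu\rangle=s$ and $\kappa\langle\mu,\nu\rangle=\sum_jj\varepsilon_j$. Hence $\kappa=1-C(\varepsilon)$.

By back-substitution, each coordinate of $(A(\mu)+tI)^{-1}e_0$ is a sum of non-negative terms indexed by chains of proper subspaces. A term depends on $t$ only through its denominator, which is a product of at most $s$ diagonal entries. Thus
$$(A(\mu)+tI)^{-1}e_0\ge(1+t/p)^{-s}\nu\ge(1+t)^{-s/p}\nu,$$
and the second claim follows. ∎

For general labels, the profile may be confined to a subspace. This is the source of the maximum in (1).

**Lemma 3.** For every $\mathbb L$ and $\delta>0$ there is an integer $a\geq1$ with the following property. For each $\varepsilon\neq0$ there is $\mu\ge0$ with $|\mu|=1$, whose support contains that of $\varepsilon$, such that
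$$T(\mu+tu_V)\preceq(\theta_{\mathbb L}(\varepsilon)+\delta)(1+t)^a\mu\qquad\text{for all }t>0.$$

*Proof.* For $\eta>0$, Brouwer's theorem gives $\mu$ in the simplex with $T(\mu+\eta u_V)=\kappa\mu$. By monotonicity and homogeneity,
$$T(\mu+tu_V)\preceq\kappa\max(1,t/\eta)\mu\le\kappa(1+t)^{\lceil1/\eta\rceil}\mu.$$
It remains to show that $\kappa\le\theta_{\mathbb L}(\varepsilon)+\delta$ for small $\eta$, uniformly in $\varepsilon$.

Otherwise there are counterexamples with $\eta_k\to0$, channels $\varepsilon^k\to\varepsilon$, profiles $\mu_k\to\mu$ and eigenvalues $\kappa_k$. Let $W$ be the sum of the subspaces in the support of $\mu$, and let $\nu_k=A(\mu_k+\eta_ku_V)^{-1}e_0$.

The coordinates of $\nu_k$ indexed by $Y\subsetneq SW$ solve a closed triangular system. Its limiting diagonal is positive, because such a $Y$ fails to contain some $hX$ with $h\in S$ and $\mu_X>0$. These coordinates therefore converge to a vector $\nu$, with $A(\mu)\nu=e_0$ on the same coordinates. Applying the functional $e_Y\mapsto\dim SW-\dim Y$ gives $\langle\mu,\nu\rangle=\dim SW$.

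Now apply $u_X\mapsto\dim(X\cap W)$ to $\varepsilon^k=\kappa_kB(\nu_k)\mu_k$. Every triple $(X,Y,h)$ contributes a non-negative term. Keeping only those with $\mu_X>0$ and $Y\subsetneq SW$ yields
$$\sum_j\varepsilon^k_j\dim(M_j\cap W)\ge\kappa_k\big(\dim SW-o(1)\big).$$
Hence $\kappa_k\le\theta_{\mathbb L}(\varepsilon^k)+o(1)$, a contradiction. ∎

## IV. The Best Decoding Threshold Region

We now show that $C_{\mathbb L}$ is exactly the highest achievable rate, and that the degree distributions need not depend on the channel.

**Theorem 4.** Let $\mathbb L$ be any edge-label distribution.

1. If $(\lambda,\rho,\mathbb L)$ decodes $\varepsilon$, then $R\le C_{\mathbb L}(\varepsilon)$.
2. For every $C_0\in(0,1)$ and $\delta>0$, there is a single pair $(\lambda,\rho)$ with $R\ge C_0-\delta$ that decodes every $\varepsilon$ with $C_{\mathbb L}(\varepsilon)\ge C_0$.
3. If $\mathbb L$ is spanning, this pair decodes every QMBC of capacity at least $C_0$. Its degrees may be taken to be at most $e^{O(1/\delta)}$, with a constant depending on $\mathbb L$ and $C_0$.

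*Proof.* **Converse.** Fix $W\neq0$, and draw a length-$n$ code and an erasure pattern. Consider the words whose every symbol lies in both $W$ and its channel subspace. They form a space of expected dimension $n\sum_j\varepsilon_j\dim(M_j\cap W)$. On this space each check takes values in $SW$, so it imposes at most $\dim SW$ binary constraints.

A codeword in this space survives in all messages, and so vanishes at every resolved node. By local convergence to a tree [12], the expected fraction of nodes unresolved after $l$ iterations is $O(|x^{(l)}|)+o(1)$. Letting $n\to\infty$ and then $l\to\infty$ gives
$$\sum_j\varepsilon_j\dim(M_j\cap W)\le(1-R)\dim SW.$$

**Construction.** Assume $\delta<C_0$. For part 2, let $r=1-C_0+\delta/2$ and take $a$ from Lemma 3 applied with $\delta/2$. For part 3, let $r=1-C_0$ and $a=\lceil s/p\rceil$, and use Lemma 2. In both cases, each channel $\varepsilon\ne0$ under consideration has $\theta_{\mathbb L}(\varepsilon)\le r$ and a profile $\mu$ with
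$$T(\mu+tu_V)\preceq r(1+t)^a\mu\qquad(t>0).\tag{4}$$
Put $b=\lceil4/(p^4r(1-r))\rceil$. For a large integer $K$ and $N=\lfloor rK\rfloor+1$, let
$$\lambda(z)=\frac1N\sum_{k=a}^{a+N-1}z^k,\qquad\rho(z)=\frac1K\Big(bz+\sum_{k=1}^{K-b}z^k\Big).\tag{5}$$
Both $N\int\lambda$ and $K\int\rho$ equal $\ln K+O(1)$. Thus $R=1-r+O(1/\ln K)$, which gives the claims on rates and degrees. It remains to prove that (5) decodes $\varepsilon$.

**Decoding starts.** Let $j$ be the least index with $\varepsilon_0+\dots+\varepsilon_j\ge1-r$. Set $W_0=M_j$ and
$$W_{i+1}=\bigcap_{h,h'\in S}h^{-1}h'W_i\subseteq W_i.$$
If $W_{i+1}=W_i\ne0$, then $\dim SW_i=\dim W_i$, and (1) gives $\theta_{\mathbb L}\ge\varepsilon_j+\dots+\varepsilon_s>r$. This is impossible, so $W_s=0$.

Let $\pi_i$ be the probability that a variable-node message at iteration $i$ is contained in $W_i$. Then $\pi_0\ge1-r$. Fix $h,h'\in S$. With probability at least $bp^2\pi_i/K$, an incoming edge has label $h$ and leads to a degree-2 check whose other edge has label $h'$ and carries a subspace of $W_i$. There are at most $p^{-2}$ pairs $(h,h')$, and $\lambda(1-z)\le1/(Nz)$. A union bound gives
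$$1-\pi_{i+1}\le\frac1{rbp^4\pi_i}.$$
By induction $\pi_i\ge1/2$ for $i\ge1$. Hence $|x^{(l)}|\le1/2$ for all $l\ge s$.

**Decoding continues.** Let $l\ge s$, $x=x^{(l)}$, $y=y^{(l)}$ and $P=I-A(x)$. We have
$$bP-I-(b-1)P^2=A(x)\big((b-1)P-I\big).$$
Since $b\ge3$ and $|x|\le1/2$, the vector $((b-1)P-I)e_0$ is non-negative. Lemma 1 gives $bPe_0\succeq e_0+(b-1)P^2e_0$. As $P^ke_0$ decreases with $k$,
$$Ky\succeq\sum_{k=0}^{K-1}P^ke_0\succeq\sum_{k\ge0}(1+1/K)^{-k-1}P^ke_0=A(x+u_V/K)^{-1}e_0 .\tag{6}$$
The second step holds because the geometric weights are at most 1 and sum to $K$.

Suppose $x\preceq\kappa\mu$, and let $t=1/(K\kappa)$. By (6), $y_0\ge1/(K\kappa+1)$, that is, $1-y_0\le1/(1+t)$. Lemma 1 also gives $(I-B(y))\varepsilon\preceq(1-y_0)\varepsilon$. Using (5), (6) and (4) in turn, we obtain
$$x^{(l+1)}\preceq\frac{(1+t)^{-a}}N B(y)^{-1}\varepsilon\preceq\frac KN(1+t)^{-a}\kappa\,T(\mu+tu_V)\preceq\frac{rK}N\,\kappa\mu .$$
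Now $rK/N<1$, and $x^{(s)}\preceq\varepsilon\le\kappa\mu$ for some $\kappa$. Therefore $|x^{(l)}|\to0$. ∎

### A. Optimal edge-label distributions

Let $0<C(\varepsilon)<1$. We say that $\mathbb L$ *achieves capacity* at $\varepsilon$ if ensembles with these labels decode $\varepsilon$ at rates arbitrarily close to $C(\varepsilon)$.

**Corollary 5.** The distribution $\mathbb L$ achieves capacity at $\varepsilon$ if and only if
$$\frac{\dim SW}{s}\ge\frac{\sum_j\varepsilon_j\dim(M_j\cap W)}{\sum_jj\varepsilon_j}\quad\text{for every subspace }W.\tag{7}$$
It achieves capacity at every $\varepsilon$ if and only if it is spanning.

*Proof.* Condition (7) says that $C_{\mathbb L}=C$. When only type 1 occurs, the choice $W=M_1$ forces $S$ to span $V$. ∎

**Example 1.** For a single label, the maximum in (1) is attained at $M_1$. Thus $C_{\mathbb L}=\varepsilon_0$, in agreement with [1, Theorem 6].

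In the rest of this section the basis is $1,\alpha,\dots,\alpha^{s-1}$.

**Example 2.** Let $q=32$ and $S=\{1,\alpha^2\}$, and suppose that only type 3 occurs. Although $SM_3=V$, the span $W$ of $1,\alpha^2$ has $\dim SW=3$. Hence $C_{\mathbb L}\le1-\frac23\varepsilon_3<C$.

The labels of [1, Theorem 7] extend to every erasure type as follows. Start from $(j',s')=(j,s)$, and repeatedly subtract the smaller entry from the larger, stopping when they are equal. Let $S_{j,s}$ consist of the elements $\alpha^{(s-s')-(j-j')}$ over all pairs visited. If $j$ divides $s$, this is the set $\{\alpha^{tj}:0\le t<s/j\}$ of [1].

**Theorem 6.** If $j$ is the only erasure type, every $\mathbb L$ with support $S_{j,s}$ achieves capacity.

*Proof.* It suffices to check (7) for $W\subseteq M_j$. The subtractions tile a $j\times s$ array by squares. Each pair visited gives a square of side $\min(j',s')$ whose first cell is $(j-j',s-s')$, with indices starting at zero. Give each diagonal cell of a square a weight equal to its side. Every row then has weight $s$, and every column has weight $j$.

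For a weighted cell $(i,i')$ we have $i'\ge i$ and $\alpha^{i'-i}\in S_{j,s}$. Thus an element of $W$ of degree $i$ in $\alpha$ yields an element of $SW$ of degree $i'$. The dimension of a subspace is the number of distinct degrees of its non-zero elements. Counting weights gives $s\dim W\le j\dim SW$. ∎

## V. Node Degrees near Capacity

The degrees in (5) are exponential in $1/\delta$. When the channel is known, much smaller degrees suffice.

**Theorem 7.** Fix a spanning $\mathbb L$ and a channel with $0<C(\varepsilon)<1$. As $\delta\to0$, the least value of $\max(d_v,d_c)$ among ensembles that decode $\varepsilon$ with $R\ge C(\varepsilon)-\delta$ is $(1/\delta)^{\Theta(1)}$.

The proof is given in Appendix A. For the entire region, the growth in Theorem 4 cannot be improved.

**Theorem 8.** Fix $s\ge2$, a spanning $\mathbb L$ and $C_0\in(0,1)$. There is $c>0$ such that every ensemble that decodes all QMBCs of capacity $C_0$ has $R\le C_0-c/\ln d_c$.

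The proof, given in Appendix B, uses channels that mix two erasure types. This is necessary. For $q=4$ and uniform labels on $\{1,\alpha\}$, a BEC sequence serves both pure types at once [1].

## VI. Conclusion

We found the highest rate at which GF($q$) LDPC ensembles with given edge labels can be iteratively decoded on any QMBC. Spanning labels achieve capacity, with polynomial degrees for one channel and exponential degrees for all channels together.

Two quantitative questions remain. The exponents in Theorem 7 depend on the channel and the labels, and we have not determined them. We also do not know whether an *average* degree of $O(\log(1/\delta))$, which suffices on the BEC, suffices on every QMBC.

## References

[1] R. Cohen, N. Raviv and Y. Cassuto, "LDPC codes over the $q$-ary multi-bit channel," arXiv:1706.09146, 2017.

[2] M. Luby, M. Mitzenmacher, A. Shokrollahi and D. Spielman, "Efficient erasure correcting codes," *IEEE Trans. Inf. Theory*, vol. 47, 2001.

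[3] P. Oswald and A. Shokrollahi, "Capacity-achieving sequences for the erasure channel," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[4] C. Mayer, *On Coding for Partial Erasure Channels*, Ph.D. dissertation, University of Nebraska, 2018.

[5] N. Raviv, M. Schwartz, R. Cohen and Y. Cassuto, "Hierarchical erasure correction of linear codes," arXiv:1802.02265.

[6] J. Lyu and G. He, "SC-LDPC codes over $\mathbb F_q$: Minimum distance, decoding analysis and threshold saturation," arXiv:2512.24232.

[7] V. Rathi and R. Urbanke, "Density evolution, thresholds and the stability condition for non-binary LDPC codes," arXiv:cs/0511100.

[8] V. Savin, "Non binary LDPC codes over the binary erasure channel: Density evolution analysis," arXiv:0810.4404.

[9] "Uncoupled irregular LDPC ensembles universally achieve capacity on binary memoryless symmetric channels under belief propagation," preprint, 2026, as cited in [10].

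[10] "Degree scaling near capacity for uncoupled LDPC ensembles under belief propagation," arXiv:2612.39978.

[11] H. D. Pfister and I. Sason, "Accumulate-repeat-accumulate codes: Capacity-achieving ensembles of systematic codes for the erasure channel with bounded complexity," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[12] T. Richardson and R. Urbanke, *Modern Coding Theory*, Cambridge University Press, 2008.

[13] A. Yedla, Y.-Y. Jian, P. S. Nguyen and H. D. Pfister, "A simple proof of threshold saturation for coupled vector recursions," *Proc. IEEE ITW*, 2012.

[14] A. I. Neishtadt, "The separation of motions in systems with rapidly rotating phase," *J. Appl. Math. Mech.*, vol. 48, 1984.

## Appendix A: Proof of Theorem 7

### 1) Lower bound

Put $\gamma=p(1-\varepsilon_s)>0$ and fix $h\in S$. With probability at least $\gamma^i$, a degree-$i$ check has all labels equal to $h$ and no fully erased neighbour. Such a check imposes at most $s-1$ constraints in the converse of Theorem 4 with $W=V$. Hence
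$$s(C-R)\ge\int_0^\gamma\rho\Big/\int_0^1\lambda\ge\tfrac\gamma2\,\rho(\gamma/2).$$
Choose $l$ with $|x^{(l)}|\ge|\varepsilon|/2>|x^{(l+1)}|$. Since $|x^{(l+1)}|\ge|\varepsilon|(1-d_v|y^{(l)}|)$, we have $|y^{(l)}|>1/(2d_v)$. A union bound over hyperplanes gives $|y^{(l)}|\le q\rho(1-p|\varepsilon|/2)$.

Fix $k\geq 1$ with $(1-p|\varepsilon|/2)^k\le\gamma/2$. Jensen's inequality gives $\rho(\gamma/2)\ge(2qd_v)^{-k}$. Thus $C-R\ge c\,d_v^{-k}$.

For the upper bound, we taper the flat distributions at both ends and correct the taper so that an approximate curve of fixed points survives.

### 2) The eigenvector is non-degenerate

Let $\theta=1-C$ and $\bar\varepsilon=\varepsilon/\theta$. Lemma 2 gives $\mu,\nu$ with $A(\mu)\nu=e_0$ and $B(\nu)\mu=\bar\varepsilon$. Let $\mathcal X$ be the support of $\mu$ together with $0$, and let $\mathcal Y$ be the support of $\nu$ together with $V$. The two equations show that $Y+hX\in\mathcal Y$ and $X\cap h^{-1}Y\in\mathcal X$ for all $X\in\mathcal X$, $Y\in\mathcal Y$, $h\in S$. We may therefore restrict all vectors to the supports of $\mu$ and $\nu$.

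The derivative of $T/\theta$ at $\mu$ is
$$Jd=B(\nu)^{-1}B\big(A(\mu)^{-1}A(d)\nu\big)\mu .$$
We have $J\mu=\mu$, and (3) gives $\langle Jd,\nu\rangle=\langle d,\nu\rangle$. We claim that every fixed vector of $J$ is a multiple of $\mu$.

Let $\mathcal K$ be the cone spanned by the generators $u_X-u_{X'}$ with $X,X'\in\mathcal X$. It is pointed, and $\mu$ is in its interior. Expanding the two inverses in geometric series shows that $J$ preserves $\mathcal K$. It also shows that $J(u_X-u_{X'})$ dominates, in $\mathcal K$, a positive multiple of each vector
$$u_{Z\cap h^{-1}(Y+h'X)}-u_{Z\cap h^{-1}(Y+h'X')},\qquad Z\in\mathcal X,\ Y\in\mathcal Y,\ h,h'\in S.\tag{8}$$
If the claim fails, some non-zero fixed vector lies on the boundary of $\mathcal K$. The smallest face $\mathcal F$ containing it is proper and $J$-invariant. It contains a generator $u_X-u_{X'}$, and with each generator it contains all the vectors (8).

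Let $Z_0$ be a minimal non-zero member of $\mathcal X$. List $S$ as $h_1,h_2,\dots$ and put $Y_i=h_1Z_0+\dots+h_iZ_0$. These spaces increase from $0$ to $V$. Take the last $i$ with $Y_i+h_1X'\ne Y_i+h_1X$. These two nested spaces have the same sum with $h_{i+1}Z_0$, so they have different intersections with it. By (8) and minimality, $u_{Z_0}\in\mathcal F$.

Now let $Z'\subsetneq Z$ be members of $\mathcal X$ with no member strictly between them. The spaces $Z\cap h_1^{-1}(h_1Z'+Y_i)$ lie in $\mathcal X$ and increase from $Z'$ to $Z$, so they do so in one step. Applying (8) to $u_{Z_0}-u_0$ at that step gives $u_Z-u_{Z'}\in\mathcal F$. Hence $\mathcal F=\mathcal K$. This contradiction proves the claim.

Consequently, the linear map
$$\mathcal D(d,t)=(J-I)d+t\mu,\qquad|d|=0,$$
is invertible. Indeed, pairing $\mathcal D(d,t)=0$ with $\nu$ gives $t=0$, and the claim then gives $d=0$.

### 3) An approximate curve of fixed points

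Let $\beta\le1/10$ be a small positive constant and let $\sigma$ be large. Implied constants do not depend on $\sigma$. The function $\phi(z)=-\beta\sigma\ln\cosh(z/\sigma)$ has $|\phi'|\le\beta$ for $|\operatorname{Im}z|\le3\sigma/4$. By contraction, the equation $\psi(\tau)=\phi(\tau+\psi(\tau))$ defines an analytic function on $|\operatorname{Im}\tau|<\sigma/2$, with $|\psi'|\le2\beta$. On the real line $\phi,\psi\le0$. Both vanish at $0$, and both are at most $-\beta|\tau|/4$ for $|\tau|\ge\sigma$.

Consider a vector function $m(\tau)$ near $\mu$ with $|m|=1$, and a scalar function $\ell(\tau)$ near 1. Put
$$n(\tau)=\int_0^\infty e^{\phi(\tau+\psi(\tau)-\ln t)-\psi(\tau)}\,e^{-tA(m(\tau))}e_0\,dt,$$
$$\hat m(\tau)=\int_0^\infty e^{\psi(\tau+\ln t)-\psi(\tau)}\,\ell(\tau+\ln t)\,e^{-tB(n(\tau))}\bar\varepsilon\,dt .$$
We seek $\hat m\approx m$. Write $z=(m-\mu,\ell-1)$, assumed analytic, and let $\|z\|_w$ be its supremum norm on $|\operatorname{Im}\tau|<w$.

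For arguments in small complex neighbourhoods of $\mu$ and $\nu$, the matrix exponentials and their first two derivatives are $O(e^{-ct})$. The two scalar exponentials differ from 1 by at most $2\beta|\ln t|e^{|\ln t|/5}$. Cauchy's estimate gives
$$|\ell(\tau+\ln t)-\ell(\tau)|\le|\ln t|\,\|z\|_w/\Delta\qquad\text{for }|\operatorname{Im}\tau|<w-\Delta.$$
Replacing the scalar exponentials by 1 and $\ell(\tau+\ln t)$ by $\ell(\tau)$ turns $\hat m$ into $\ell\,T(m)/\theta$. Therefore $\hat m-m=\mathcal Dz+E(z)$, where $E(0)=O(\beta)$ and
$$\|E(z)-E(z')\|_{w-\Delta}=O(r_0+\beta+1/\Delta)\,\|z-z'\|_w$$
whenever $\|z\|_w,\|z'\|_w\le r_0$. The implied constants here are also independent of $r_0,\beta,\Delta$.

Fix $r_0$ small and $\Delta$ large, and then fix $\beta$ small. Starting from $z_0=0$, iterate $z_{k+1}=-\mathcal D^{-1}E(z_k)$. By induction,
$$\|z_{k+1}-z_k\|_{\sigma/2-(k+1)\Delta}\le2^{-k-1}r_0.$$
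Stop at $k=\lfloor\sigma/(4\Delta)\rfloor$ and put $\eta=2^{-k}$. Then $\hat m-m=\mathcal D(z_k-z_{k+1})=O(\eta)$ on the real line. There the coordinates of $m,n,\ell$ are real, lie between positive constants, and have bounded derivatives.

Define
$$w_c(t)=e^{\phi(-\ln t)},\quad w_v(t)=e^{\psi(\ln t)}\ell(\ln t),\quad\mu_\tau=e^{\tau+\psi(\tau)}m(\tau),\quad\nu_\tau=e^{-\tau}n(\tau).$$
A change of variables gives, coordinatewise and uniformly in $\tau\in\mathbb R$,
$$\int_0^\infty w_c(t)e^{-tA(\mu_\tau)}e_0\,dt=\nu_\tau,\qquad\int_0^\infty w_v(t)e^{-tB(\nu_\tau)}\bar\varepsilon\,dt=(1+O(\eta))\mu_\tau .\tag{9}$$

Let $I_c=\int_0^\infty w_c\,dt/t$ and $I_v=\int_0^\infty w_v\,dt/t$. By (3) and (9), the function
$$\int_0^\infty\Big(w_c(t)\operatorname{codim}\big(e^{-tA(\mu_\tau)}e_0\big)+w_v(t)\dim\big(e^{-tB(\nu_\tau)}\bar\varepsilon\big)\Big)\frac{dt}t+\langle\mu_\tau,\nu_\tau\rangle$$
has $\tau$-derivative $O(\eta e^{\psi(\tau)})$. Its limits at $-\infty$ and $+\infty$ are $sI_c$ and $sI_v$. Hence
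$$I_c=(1+O(\eta))I_v.\tag{10}$$

### 4) The ensemble and its rate

Put $t_*=e^{2\sigma}$, $b=\sigma/t_*$, $a=\lceil\sigma^5\rceil$, $K=\lceil e^{5\sigma}\rceil$, and
$$E_v=\int_0^{t_*}w_v,\qquad E_c=b+\int_0^{t_*}w_c,\qquad U=\frac{E_v}{\theta(1+\sqrt\eta)}.$$
Consider the generating functions
$$\lambda^\circ(z)=\frac1{E_v}\int_0^{t_*}w_v(t)e^{-tE_c(1-z)}dt,\qquad\rho^\circ(z)=\frac1{E_c}\Big(bz+\int_0^{t_*}w_c(t)e^{-tU(1-z)}dt\Big).$$
The Poisson means are $O(e^{4\sigma})$, so the mass beyond $z^K$ is at most $e^{-K}$. To obtain $\lambda$, discard this mass from $\lambda^\circ$, renormalize, and multiply by $z^a$. To obtain $\rho$, move this mass of $\rho^\circ$ to $z^K$, and move the constant term to $z$. All degrees now lie between 2 and $e^{6\sigma}$.

Both weights satisfy $w(tt')/w(t)=O(\max(t',1/t')^{1/5})$. Hence
$$\int_0^tw\ \asymp\ \int_0^\infty w(t')e^{-t'/t}dt'\ \asymp\ t\,w(t).\tag{11}$$
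In particular $E_c\ge ce^{8\sigma/5}$ and $E_v\asymp e^{2\sigma+\psi(2\sigma)}$, so $bE_v=O(e^{-c\sigma})$. Jensen's inequality and the decay of $\psi$ give
$$\int_0^1\lambda\ge\frac1{E_v}\int_{e^{-\sigma}}^{t_*}\frac{w_v(t)\,dt}{tE_c+a+1}-e^{-K}\geq\frac{I_v}{E_vE_c}\big(1-O(e^{-c\sigma})\big).$$
Also $\int_0^1\rho\le(b+I_c/U)/E_c+e^{-K}$. By (10), $R\ge C-O(e^{-c\sigma})$. Thus $\sigma=O(\ln(1/\delta))$ suffices, provided that the ensemble decodes $\varepsilon$.

### 5) Decoding

The degree-2 checks give $|y^{(0)}|\ge(1-\varepsilon_s)b/E_c$. A union bound over the non-zero symbols, together with (11), yields
$$|x^{(1)}|\le q\lambda(1-p|y^{(0)}|)=O(\sigma^{-4/5})\le1/2.$$
The constant term of $E_c\rho^\circ$ is $O(w_c(1/U)/U)$. By the equation defining $\psi$, this is $O(1/t_*)$, and so at most $b/2$. From iteration 1 on, the term $bz$ therefore compensates for its removal. Writing $x,y,x'$ for $x^{(l)},y^{(l)},x^{(l+1)}$, we get
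$$E_cy\succeq\int_0^{t_*}w_c(t)e^{-tA(Ux)}e_0\,dt,\qquad Ux'\preceq\frac{1+\eta}{1+\sqrt\eta}\int_0^\infty w_v(t)e^{-tB(E_cy)}\bar\varepsilon\,dt.\tag{12}$$

Suppose $Ux\preceq\mu_\tau$ and $|\mu_\tau|\ge\sigma^2/t_*$. The part of the first integral in (9) beyond $t_*$ has relative size $O(e^{-c\sigma^2})$, so $E_cy\succeq(1-\eta)\nu_\tau$. Scaling $\nu_\tau$ by $1-\eta$ changes the second integral by a factor $1+O(\eta)$. The coordinates of $\mu_\tau$ have bounded logarithmic derivatives, so
$$Ux'\preceq(1-\eta)\mu_\tau\le\mu_{\tau-c\eta}.$$
Initially $Ux\preceq\mu_\tau$ for some large $\tau$. After finitely many iterations, we therefore have $U|x|\le\sigma^2/t_*$.

From then on, (11) and (12) give $y_0\ge c\sigma^{-3}$. Since also $1-y_0\le K|x|$,
$$|x'|\le(1-y_0)^a\le K|x|\,e^{-c\sigma^2}\le|x|/2 .$$
Hence $|x^{(l)}|\to0$. ∎

## Appendix B: Proof of Theorem 8

Let $\theta=1-C_0$. If the theorem fails, there is a sequence of such ensembles, indexed by $k$, with $(C_0-R)\ln d_c\to0$. Scaling all labels by a constant, we may assume $1\in S$. We call a subspace *partial* if it is neither $0$ nor $V$.

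### 1) A scaling limit

Let $z_*$ maximize $z\rho(1-z)$ on $[0,1]$, and put $v_*=\rho(1-z_*)$. Define
$$f_k(z)=\rho(1-z_*z)/v_*,\qquad g_k(v)=\theta\lambda(1-v_*v)/z_*.$$
Then $f_k(1)=1$, $f_k'(1)=-1$ and $2-z\le f_k(z)\le1/z$ on $(0,1/z_*]$. It follows that $z_*,v_*\le1/2$. The ensemble decodes full erasures of probability $\theta$, so $g_k(v)\le f_k^{-1}(v)\le1/v$ on $(0,1/v_*]$.

Since $\rho(1-1/d_c)\ge1/e$, splitting the integral at $z=1/d_c$ gives $\int_0^1\rho(1-z)\,dz\le(e+\ln d_c)z_*v_*$. Also $\int\lambda\le\int\rho/\theta$. Hence
$$\int_0^{1/v_*}(f_k^{-1}-g_k)=\frac{(C_0-R)\int_0^1\lambda}{z_*v_*}\longrightarrow0.\tag{13}$$
The coefficients of $\lambda,\rho$ are non-negative, so $|f_k(z)|,|g_k(z)|\le1/(2-|z-2|)$ on the disc $|z-2|<2$. By Montel's theorem, we may assume $f_k\to f$ and $g_k\to g$ there. By (13), $g=f^{-1}$ near 1.

We claim that $g$ is unbounded near 0. Otherwise let $Z=g(0+)\geq1$. As $g_k\le\theta/z_*$, there is $Z'>Z$ with $z_*Z'\le(1+\theta)/2$ for large $k$. Jensen's inequality and $f_k'(1)=-1$ give
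$$f_k(Z')\ge\Big(\frac{1-z_*Z'}{1-z_*}\Big)^{(1-z_*)/z_*}\ge c.$$
Then $f_k^{-1}\ge Z'$ on $(0,c]$, contradicting (13).

Thus $g$ is not a polynomial. Each $(-1)^mg^{(m)}$ is analytic, non-negative and non-increasing on $(0,2)$, and so it is positive there. In particular, $\beta:=f''(1)=g''(1)>0$.

### 2) A potential function

Fix a small $\eta>0$. Put $d_0=u_{M_1}-u_V/s$ and $\bar\varepsilon=u_V+\eta d_0$. Then $\theta\bar\varepsilon$ is a channel of capacity $C_0$. Measuring $x$ in units of $z_*$ and $y$ in units of $v_*$ turns (2) into
$$y^{(l)}=f_k(A(x^{(l)}))e_0,\qquad x^{(l+1)}=g_k(B(y^{(l)}))\bar\varepsilon,$$
which we may start from $x^{(-1)}=u_V/z_*$ and $y^{(-1)}=0$. With $F(z)=\int_0^zf_k$ and $G(v)=\int_v^{1/v_*}g_k$, define
$$\Phi_\eta(x,y)=\operatorname{codim}\big(F(A(x))e_0\big)-\dim\big(G(B(y))\bar\varepsilon\big)-\langle x,y\rangle .$$
By (3),
$$d\Phi_\eta=\big\langle dx,\ f_k(A(x))e_0-y\big\rangle+\big\langle g_k(B(y))\bar\varepsilon-x,\ dy\big\rangle.\tag{14}$$
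By Lemma 1, $\Phi_\eta$ does not increase when $x$ and $y$ are updated in turn. Its initial value is $s$ times the area (13), and its limit is 0. So it is $o(1)$ along the entire trajectory. Moreover,
$$\Phi_0(u_V,e_0)=s\int_1^{1/v_*}(f_k^{-1}-g_k)=o(1).$$

Choose $l$ with $|x^{(l)}|\ge1>|x^{(l+1)}|$. Put $d=x^{(l)}-x^{(l+1)}\succeq0$ and $x_t=x^{(l+1)}+td$. This update of $x$ lowers $\Phi_\eta$ by
$$\int_0^1t\,\big\langle d,-f_k'(A(x_t))A(d)e_0\big\rangle\,dt\ \ge\ \langle d,A(d)e_0\rangle\int_0^1t\,\big|f_k'(|x_t|)\big|\,dt .$$
The inequality holds because $-f_k'(A(x_t))$ is a non-negative combination of the $P_Z$, with weight $|f_k'(|x_t|)|$ on $I$.

Each generator $d'$ has $\langle d',A(d')e_0\rangle\ge p^2$, as is seen by taking the two labels equal. Cross terms are non-negative, so $\langle d,A(d)e_0\rangle\ge c\|d\|^2$. Also $|x_t|\le1+t\|d\|$, and $f'(3/2)\ne0$ by analyticity and monotonicity. The decrease is therefore at least $c\min(1,\|d\|)^2$, and so $\|d\|=o(1)$.

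### 3) A fixed point near full erasures

Write $(x,y)=(x^{(l)},y^{(l)})$. Both $|x|$ and $y_0=f_k(|x|)$ tend to 1. For a partial $Y$ we have $\bigcap_{h\in S}h^{-1}Y=0$. A variable node thus outputs $0$ if it receives $0$, or if it receives $Y$ with every label. By inclusion–exclusion,
$$|x^{(l+1)}|\le(1+\eta)\Big(g_k(y_0)-\sum_{S'\subseteq S}(-1)^{|S'|}g_k\big(y_0+\mathbb L(S')y_Y\big)\Big).$$
With $m=|S|$, the sum is the integral of $(-1)^mg_k^{(m)}(y_0+\sum_ht_h)$ over the box $0\le t_h\le\mathbb L(h)y_Y$. It is at least $c\min(y_Y,1/2)^m$. Hence $y_Y=O(\eta^{1/m})+o(1)$. The same bound holds for $x_X$ with $X$ partial, because $y_{hX}\ge p\,|f_k'(|x|)|\,x_X$.

Subtract $F(1)$ from $F$ and $G(1)$ from $G$. This shifts $\Phi_\eta$ by a constant independent of $\eta$, and makes it converge near $(u_V,e_0)$ as $k\to\infty$. We keep the notation $\Phi_\eta$ for the limit. Passing to a subsequence gives, for each small $\eta$, a pair with $|x|=y_0=1$ and
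$$y=f(A(x))e_0,\qquad x=g(B(y))\bar\varepsilon,\qquad\Phi_\eta(x,y)=\Phi_0(u_V,e_0)=\Phi_\eta(u_V,e_0).\tag{15}$$
Moreover, $(x,y)\to(u_V,e_0)$ as $\eta\to0$. We show that this is impossible.

### 4) Expansion

Let $\xi,\zeta$ be the restrictions of $x,y$ to partial subspaces. Let $L$ and $L^*$ act on such vectors by multiplying subspaces by a random label and by its inverse, respectively. Let $\vee,\wedge$ be the bilinear operations induced by sum and intersection, discarding results that are not partial. Expanding (15) gives
$$\zeta=L\xi+\tfrac\beta2\,L\xi\vee L\xi+O(|\xi|^3),$$
$$\xi=\eta u_{M_1}+L^*\zeta+\tfrac\beta2\big(L^*\zeta\wedge L^*\zeta-2|\zeta|L^*\zeta\big)+O(|\xi|^3+\eta|\xi|).$$
Let $\Gamma$ be the multiplicative group generated by $S$, and let a tilde denote averaging over $\Gamma$. The operator $L^*L$ is an average of permutations that generate the action of $\Gamma$, so its fixed vectors are the $\Gamma$-invariant ones. Hence $\xi-\tilde\xi$ and $\zeta-\tilde\xi$ are $O(|\xi|^2+\eta)$. Averaging the two expansions yields
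$$\eta\,\tilde u_{M_1}=\tfrac\beta2\big(2|\xi|\tilde\xi-\tilde\xi\vee\tilde\xi-\tilde\xi\wedge\tilde\xi\big)+O(|\xi|^3+\eta|\xi|).\tag{16}$$

Apply the functional $\chi(X)=\dim X\,(s-\dim X)$. With $i=\dim(X\cap X')$,
$$\chi(X)+\chi(X')-\chi(X+X')-\chi(X\cap X')=2(\dim X-i)(\dim X'-i)\ge0.$$
No partial subspace is $\Gamma$-invariant. So the subspace with the largest mass in $\tilde\xi$ has a distinct image of equal mass and dimension, and this pair contributes at least $c|\xi|^2$. It follows that $|\xi|=O(\sqrt\eta)$. The coordinate $M_1$ of (16) then gives $\tilde\xi_{M_1}\ge c\sqrt\eta$.

Let $\pi(Y)$ be the fraction of $\gamma\in\Gamma$ with $\gamma\omega_1\in Y$. The group $\Gamma$ is cyclic and spans $V$, so any $s$ consecutive powers of a generator form a basis. Hence $\pi(Y)\le\dim Y/s$. Since $s\ge2$, the elements of $\Gamma$ sum to zero, and so $|\Gamma|>s$. Therefore
$$\langle d_0,\zeta\rangle=\sum_Y\tilde\xi_Y\Big(\frac{\dim Y}s-\pi(Y)\Big)+O(\eta)\ge\tilde\xi_{M_1}\Big(\frac1s-\frac1{|\Gamma|}\Big)-O(\eta)\ge c\sqrt\eta .\tag{17}$$

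Finally, put $v=(x-u_V,\,y-e_0)=O(\sqrt\eta)$ and $\varphi(t)=\Phi_\eta((u_V,e_0)+tv)$. By (14) and (15),
$$\varphi(1)=\varphi(0),\qquad\varphi'(1)=0,\qquad\varphi'(0)=\eta\langle d_0,\zeta\rangle .$$
The gradient of $\Phi_0$ vanishes at $(u_V,e_0)$ and is $O(\eta)$ at $(x,y)$. Its Hessian $H$ at $(u_V,e_0)$ thus satisfies $Hv=O(\eta)$. As $H$ is a fixed symmetric matrix, $v^{\mathsf T}Hv=O(\|Hv\|^2)=O(\eta^2)$. The Hessian of $\Phi_\eta$ differs from $H$ by $O(\eta)$, so $\varphi''(0)=O(\eta^2)$. Also $\varphi^{(4)}=O(\eta^2)$ on $[0,1]$. Taylor's formula now gives
$$\varphi'(0)+\tfrac16\varphi'''(0)=O(\eta^2),\qquad\varphi'(0)+\tfrac12\varphi'''(0)=O(\eta^2).$$
Hence $\varphi'(0)=O(\eta^2)$, whereas (17) gives $\varphi'(0)\ge c\eta^{3/2}$. This is a contradiction for small $\eta$. ∎
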